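\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ul}{\underline}

\title{Twisted group association schemes of $\PSL(2,q)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

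\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Higashitani, Kamiya and Kurihara: their twisted partitions of $\PSL(2,q)$ are algebraically, but not combinatorially, isomorphic to the partition into conjugacy classes.
The algebraic isomorphism is written down by a single formula involving one idempotent of the group algebra, so no structure constant has to be counted.
The non-isomorphism, and indeed the fact that the twisted schemes are non-Schurian, follows by intersecting one part of the partition with two cosets.
\end{abstract}

\section{Introduction}

A basic problem about a regular combinatorial structure is whether its parameters identify it.
For the group association scheme $\mathfrak X(G)$ of a finite group $G$, the parameters are the structure constants of the class sums in $\CC G$, and they carry the same information as the character table.
The scheme is primitive exactly when $G$ is simple \cite{BI}.

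The parameters do identify $\mathfrak X(G)$ for $G=\mathfrak A_5$, by Tomiyama \cite{Tom}, and for $G=\mathfrak S_n$ with $n\ge5$, by Tomiyama and Yamazaki \cite{TY}.
They fail to do so for certain non-simple groups studied by Yoshiara \cite{Yos} and Terada \cite{Ter}.
Recently Higashitani, Kamiya and Kurihara \cite{HKK} showed that they also fail for infinitely many simple groups.
Let $q$ be a prime power, $G=\PSL(2,q)$ and $m=(q-1)/\gcd(2,q-1)$.
To each unit $k$ modulo $m$ they attach a partition $\calD_{q,k}$ of $G$, recalled in Section~\ref{sec:twist}, which differs from the conjugacy classes only inside a Borel subgroup.
Our purpose is to give a simpler proof of their main theorem, together with its non-Schurian refinement.

\begin{theorem}[{\cite[Theorem~1.1 and Corollary~4.9]{HKK}}]
\label{thm:main}
For every prime power $q$ and every $k\in(\mathbb Z/m\mathbb Z)^\times$, the partition $\calD_{q,k}$ is a Schur partition algebraically isomorphic to the partition $\calC_G$ of $G$ into conjugacy classes.
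If $k\not\equiv\pm1\pmod m$, then $\calD_{q,k}$ is non-Schurian, and it is not combinatorially isomorphic to $\calC_G$.
\end{theorem}

In \cite{HKK} the first assertion is obtained by comparing structure constants case by case.
That comparison rests on the list of all conjugacy classes and on three counting lemmas, one of which treats separately $q$ even, $q\equiv1$ and $q\equiv3\pmod4$.
We replace all of this by the formula
\[
  \Phi(z)=z(1-f)+\sigma(zf),
\]
where $f$ is an idempotent supported on the Borel subgroup and $\sigma$ is induced by the $k$th power map.
The map $\Phi$ is multiplicative because it is a sum of two multiplicative maps whose images annihilate each other.
The key input is that certain cosets are conjugate (Lemma~\ref{lem:vanish}).
Modifying an algebra on one invariant subspace is in the spirit of Godsil--McKay switching \cite{GM}, and $z\mapsto zf$ is a finite analogue of the Harish-Chandra homomorphism, although we use no result on either.

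For the second assertion we keep two ideas of \cite[Lemmas~4.6 and~4.8]{HKK}: traces bound the exceptional cliques in the Cayley graph of unipotent elements, and a suitable coset loses a point under the twist.
(A related trace computation appears in \cite{BM}.)
In \cite{HKK} these ideas serve to decide which vertices of a local graph on a twisted part lie in a clique of size $q$.
We instead test the Schurian property on an \emph{untwisted} part.
Then only the cliques through one fixed edge matter, and no local graph has to be analysed.
The whole proof uses only $2\times2$ matrices and the group algebra, and it relies on no result of \cite{HKK}.

Section~\ref{sec:def} fixes terminology.
Section~\ref{sec:twist} describes the partition and proves Theorem~\ref{thm:main}.
Section~\ref{sec:summary} contains a summary and a question.

\section{Definitions and basic facts on Schur partitions}
\label{sec:def}

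General references for this section are \cite{BI,MP}.
Let $G$ be a finite group with identity $1$.
For $X\subseteq G$ put $\ul X=\sum_{x\in X}x\in\CC G$, and, if $X\ne\emptyset$, put $\widehat X=\ul X/|X|$.

\begin{definition}
A \emph{Schur partition} of $G$ is a partition $\calS$ which has $\{1\}$ as a part, whose parts are permuted by inversion, and for which there are \emph{structure constants} $c_{XY}^Z$ with
\[
  \ul X\,\ul Y=\sum_{Z\in\calS}c_{XY}^Z\,\ul Z\qquad(X,Y\in\calS).
\]
The relations $R_X=\{(x,y)\mid yx^{-1}\in X\}$, for $X\in\calS$, form its \emph{Cayley association scheme}.
\end{definition}

\begin{definition}
An \emph{algebraic isomorphism} of two Schur partitions is a bijection between their sets of parts that preserves structure constants.
A \emph{combinatorial isomorphism} is a bijection between the underlying groups that carries each relation of the first scheme onto a relation of the second.
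An \emph{automorphism} of $\calS$ is a permutation of $G$ that maps every $R_X$ onto itself.
We call $\calS$ \emph{Schurian} if its automorphism group is transitive on every $R_X$.
\end{definition}

\begin{example}
\label{ex:schurian}
The conjugacy classes form a Schur partition $\calC_G$, whose scheme is $\mathfrak X(G)$.
It is Schurian: if $y'x'^{-1}=a(yx^{-1})a^{-1}$, then $z\mapsto azx^{-1}a^{-1}x'$ is an automorphism taking $(x,y)$ to $(x',y')$.
A combinatorial isomorphism transports automorphisms, so every Schur partition combinatorially isomorphic to $\calC_G$ is Schurian too.
\end{example}

\section{The twisted partition of \texorpdfstring{$\PSL(2,q)$}{PSL(2,q)}}
\label{sec:twist}

From now on $G=\PSL(2,q)$, and square brackets denote the image in $G$ of a matrix in $\SL(2,q)$.
The trace of an element of $G$ is defined up to sign.
Let $T$ be the group of squares in $\F_q^\times$, which is cyclic of order $m$, and let $B\le G$ be the image of the upper triangular matrices.
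For $s\in T$, let $H_s$ be the fibre over $s$ of the surjective homomorphism
\[
  B\longrightarrow T,\qquad
  \begin{bmatrix}\ell&b\\0&\ell^{-1}\end{bmatrix}\longmapsto\ell^2 .
\]
The sets $H_s$ are the cosets in $B$ of the kernel
\[
  U=H_1=\{[u_b]\mid b\in\F_q\},\qquad u_b=\begin{pmatrix}1&b\\0&1\end{pmatrix}.
\]

For $s=\ell^2\ne1$, write $\bar s=\{s,s^{-1}\}$ and let $C_{\bar s}$ be the set of elements of $G$ of trace $\pm(\ell+\ell^{-1})$.
This is a single conjugacy class.
Indeed, a matrix in $\SL(2,q)$ of trace $\ell+\ell^{-1}$ has the distinct eigenvalues $\ell,\ell^{-1}$, and a basis of eigenvectors can be scaled to have determinant $1$.
Comparing eigenvalues gives
\[
  C_{\bar s}\cap B=H_s\cup H_{s^{-1}}.
\]
These sets cover $B\setminus U$, so every other conjugacy class $C$ satisfies $C\cap B\subseteq U$.

Fix $k\in(\mathbb Z/m\mathbb Z)^\times$, so that $s\mapsto s^k$ is an automorphism of $T$.
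The partition $\calD_{q,k}$ of \cite{HKK} is obtained from $\calC_G$ by replacing each $C_{\bar s}$ with
\[
  D_{\bar s}=(C_{\bar s}\setminus B)\cup H_{s^k}\cup H_{s^{-k}}
\]
and keeping all other classes.
Before proving Theorem~\ref{thm:main}, we recall its main consequence.

\begin{corollary}[{\cite[Corollary~4.2]{HKK}}]
If $q\notin\{2,3,4,5,7,9,13\}$, then the primitive scheme $\mathfrak X(\PSL(2,q))$ shares its intersection numbers with a Cayley association scheme to which it is not combinatorially isomorphic.
\end{corollary}

\begin{proof}
For these $q$ the group is simple and $m\notin\{1,2,3,4,6\}$.
So there are more than two units modulo $m$, and Theorem~\ref{thm:main} applies with some $k\not\equiv\pm1$.
\end{proof}

\subsection{Algebraic isomorphism}

Let $T^2=\{t^2\mid t\in T\}$, let $N=\bigcup_{s\in T^2}H_s$ be its preimage in $B$, and put
\[
  f=\widehat U-\widehat N .
\]
Since $U\le N$ are subgroups, $f^2=f$.

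\begin{lemma}
\label{lem:vanish}
Every conjugacy class $C$ of $G$ satisfies $\ul C\,f=\ul{C\cap B}\,f$.
\end{lemma}

\begin{proof}
As $f\in\CC B$, it suffices to show that each $g\notin B$ has coefficient zero in $\ul C\,f$.
This coefficient is
\begin{equation}
\label{eq:coefficient}
  \frac{|C\cap gU|}{|U|}-\frac{|C\cap gN|}{|N|}.
\end{equation}
Let $\mathbf e=\binom10$ and let $\mathbf v$ be the first column of a matrix representing $g$.
Then
\[
  gH_{t^2}=\{[M]\mid M\in\SL(2,q),\ M\mathbf e=t\mathbf v\}\qquad(t\in T).
\]
Write $t=r^2$ with $r\in\F_q^\times$.
Since $g\notin B$, the vectors $\mathbf e,\mathbf v$ form a basis, so there is $A\in\SL(2,q)$ with $A\mathbf e=r^{-1}\mathbf e$ and $A\mathbf v=r\mathbf v$.
Now $M\mathbf e=\mathbf v$ if and only if $AMA^{-1}\mathbf e=t\mathbf v$.
Hence $gH_{t^2}$ is conjugate to $gU$, and it meets $C$ in the same number of elements.
The distinct sets $gH_{t^2}$ partition $gN$, so \eqref{eq:coefficient} vanishes.
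\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: algebraic isomorphism]
Since $\widehat{H_s}\widehat{H_t}=\widehat{H_{st}}$, the elements $\widehat{H_s}$ form a basis of a commutative algebra $\calE\cong\CC T$, and
\[
  \sigma(\widehat{H_s})=\widehat{H_{s^k}}
\]
defines an automorphism $\sigma$ of $\calE$.
We have $f\in\calE$ and $B\calE\subseteq\calE$.
By Lemma~\ref{lem:vanish}, therefore, $zf\in\calE$ for every $z$ in the center $Z(\CC G)$, and we may define a linear map
\[
  \Phi:Z(\CC G)\longrightarrow\CC G,\qquad \Phi(z)=z(1-f)+\sigma(zf).
\]

The group $T/T^2$ has order at most $2$, so the automorphism $s\mapsto s^k$ preserves each coset of $T^2$.
Thus $\sigma$ fixes $\widehat{H_s}\widehat N$, which is the mean of the $\widehat{H_t}$ over $t\in sT^2$.
It also fixes $\widehat U$.
Consequently
\begin{equation}
\label{eq:fixed}
  \sigma\text{ fixes $f$, and it fixes }\widehat{H_s}(1-f)=\widehat{H_s}\widehat N\text{ for every }s\in T.
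\end{equation}

Because $z$ is central and $f$ is idempotent, both $z\mapsto z(1-f)$ and $z\mapsto\sigma(zf)$ are multiplicative.
Their images annihilate each other on both sides, since $\sigma(zf)=\sigma(fzf)=f\sigma(zf)f$.
Hence $\Phi$ is multiplicative.

Let $C$ be a conjugacy class and put $\beta=\ul{C\cap B}$.
Lemma~\ref{lem:vanish} gives
\[
  \Phi(\ul C)=\ul{C\setminus B}+\beta(1-f)+\sigma(\beta f).
\]
If $C\cap B\subseteq U$, then $\beta f=|C\cap B|\,f$ is fixed by $\sigma$, and so $\Phi(\ul C)=\ul C$.
If $C=C_{\bar s}$, then $\beta\in\calE$, and $\beta(1-f)$ is fixed by $\sigma$ by \eqref{eq:fixed}, so
\[
  \Phi(\ul{C_{\bar s}})=\ul{C_{\bar s}\setminus B}+\sigma(\beta)=\ul{D_{\bar s}}.
\]
Applying $\Phi$ to the multiplication table of the class sums now shows that the parts of $\calD_{q,k}$ have the same multiplication table.
Finally, $\{1\}$ is a part, and inversion fixes each $D_{\bar s}$ and permutes the unchanged classes.
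So $\calD_{q,k}$ is a Schur partition algebraically isomorphic to $\calC_G$.
\end{proof}

\subsection{Combinatorial non-isomorphism}

If $M\in\SL(2,q)$ has lower left entry $c$, then $\Tr(u_bM)=\Tr M+bc$.
Therefore
\begin{equation}
\label{eq:two}
  \text{for $g\notin B$ and $\tau\in\F_q$, at most two elements of $Ug$ have trace $\pm\tau$.}
\end{equation}
Let $\Delta$ be the graph on $G$ joining distinct $x,y$ when $yx^{-1}$ has trace $\pm2$.
No element of trace $\pm2$ lies in a class $C_{\bar s}$, so these elements form a union of parts of $\calD_{q,k}$.
Hence every automorphism of $\calD_{q,k}$ preserves $\Delta$.
The subgroup $U$ and its conjugates are cliques of size $q$ in $\Delta$.
Put $u=[u_1]$.

\begin{lemma}
\label{lem:clique}
If $q>5$, then $U$ is the only clique of size $q$ in $\Delta$ that contains $1$ and $u$.
\end{lemma}

\begin{proof}
Let $K$ be such a clique, and suppose that $x\in K\setminus U$.
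Being adjacent to $1$, the element $x$ is represented by a matrix of trace $2$, whose lower left entry $c$ is nonzero because $x\notin U$.
Adjacency to $u$ gives $2-c=\pm2$.
Thus $c=4\ne0$, so $q$ is odd, and the matrix has the form
\[
  M_a=\begin{pmatrix}1+2a&-a^2\\4&1-2a\end{pmatrix}\qquad(a\in\F_q).
\]
The same holds for every element of $K\setminus U$.
Since $\Tr(M_aM_b^{-1})=2+4(a-b)^2$, the vertices $[M_a]$ and $[M_b]$ are adjacent only if $(a-b)^2=-1$.
So $x$ has at most two neighbours in $K\setminus U$.
By \eqref{eq:two} with $g=x^{-1}$, it has at most two neighbours in $U$.
Hence $|K|\le5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: non-isomorphism]
Let $k\not\equiv\pm1\pmod m$.
This forces $m\ge5$, so $q>5$.
Let $s=\ell^2$ generate $T$, and put $D=D_{\bar s}$ and $h=[\diag(\ell,\ell^{-1})]\in H_s$.
Since $s\ne s^{\pm k}$, we have $h\notin D$.

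Let $V$ be the image in $G$ of the lower unitriangular matrices; it is a conjugate of $U$.
All $q$ elements of $Vh$ have trace $\pm(\ell+\ell^{-1})$ and so lie in $C_{\bar s}$, and $h$ is the only one in $B$.
Thus
\begin{equation}
\label{eq:V}
  |Vh\cap D|=q-1.
\end{equation}
On the other hand,
\begin{equation}
\label{eq:U}
  |Ug\cap D|\in\{0,1,2,q\}\qquad\text{for every }g\in G.
\end{equation}
Indeed, if $g\in B$, then $Ug$ is one of the sets $H_t$, and it lies in $D$ or misses $D$.
If $g\notin B$, then $Ug$ misses $B$, so $Ug\cap D=Ug\cap C_{\bar s}$ and \eqref{eq:two} applies.

Suppose that $\calD_{q,k}$ is Schurian, and choose $v\in V$ conjugate to $u$.
The conjugacy class of $u$ is a part of $\calD_{q,k}$, so some automorphism $\phi$ takes $(1,v)$ to $(1,u)$.
By Lemma~\ref{lem:clique}, $\phi(V)=U$.
Put $g=\phi(h^{-1})^{-1}$.
As $\phi$ preserves $R_D$, we have $yh\in D$ if and only if $\phi(y)g\in D$.
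Letting $y$ run over $V$ gives $|Vh\cap D|=|Ug\cap D|$, which contradicts \eqref{eq:V} and \eqref{eq:U}.
So $\calD_{q,k}$ is non-Schurian, and by Example~\ref{ex:schurian} it is not combinatorially isomorphic to $\calC_G$.
\end{proof}

\section{Summary and a future question}
\label{sec:summary}

Each half of Theorem~\ref{thm:main} comes from a property of cosets.
For $g\notin B$, the cosets of $U$ inside $gN$ are all conjugate, and this turns the twist into an algebra homomorphism.
When $k\not\equiv\pm1$, a twisted part meets a coset of $V$ in exactly $q-1$ points but meets no coset $Ug$ in that number of points, and this prevents an automorphism from taking $V$ to $U$.
The separate constructions of \cite{HKK} for $\mathfrak A_6$ and $\mathfrak A_8$ have not been considered here.

\begin{question}
For which other finite groups of Lie type does an idempotent supported on a parabolic subgroup give, by the formula for $\Phi$, a non-Schurian Schur partition?
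\end{question}

\end{document}
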